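\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ph}{\varphi}

\title{A Short Proof of the Existence and Uniqueness Criterion\\
for Periodic Delay Lyapunov Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aleksandrova and Vel\'azquez proved that a linear periodic delay system has exactly one delay Lyapunov matrix if and only if no two of its Floquet multipliers have product one. We give a short direct proof. The equations defining the matrix can be solved backward in time from arbitrary data on a square, and the linear part of the resulting period map is the monodromy operator of the adjoint system, applied in each of the two variables. The criterion then follows from a common eigenvector argument. The proof uses no fundamental matrix, no Lyapunov--Krasovskii functional and no operator equation on a Hilbert space, and it requires no relation between the period and the delay.
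\end{abstract}

\section{Introduction}
The object of this paper is the linear time delay system
\begin{equation}\label{sys}
\dot x(t)=A_0(t)x(t)+A_1(t)x(t-h),
\end{equation}
where $h\ge0$ and the coefficients $A_0,A_1\colon\R\to\R^{n\times n}$ are continuous and have a period $T>0$. The state space is $\mathcal H=\C^n\times L^2([-h,0],\C^n)$. Each $\ph=(\ph_0,\Phi)\in\mathcal H$ determines a unique function $x$ with $x(0)=\ph_0$ and $x=\Phi$ on $[-h,0)$ which is locally absolutely continuous on $[0,\infty)$ and satisfies \eqref{sys} almost everywhere there. The monodromy operator is
\[
\mathcal U\colon\mathcal H\to\mathcal H,\qquad \mathcal U\ph=\bigl(x(T),\,x(T+\cdot)\bigr),
\]
and the nonzero points of its spectrum are the Floquet multipliers.

The stability of \eqref{sys} can be studied through these multipliers \cite{Halanay,HVL}, or through quadratic functionals with a prescribed derivative. Such functionals are built from a single matrix function. Its theory for constant coefficients is presented in \cite{Khar}. For periodic coefficients it was introduced by Letyagina and Zhabko \cite{LZ} and studied further in \cite{GOM,GEMZ,MG}.

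\begin{definition}[\cite{LZ,GEMZ}]\label{def_U}
Let $W=W^\top\colon\R\to\R^{n\times n}$ be continuous and $T$-periodic. A \emph{delay Lyapunov matrix} of \eqref{sys} associated with $W$ is a continuous function $U\colon\R^2\to\R^{n\times n}$ such that, for all $\tau,s\in\R$,
\begin{align*}
\frac{\partial U(\tau,s)}{\partial\tau}&=-A_0^\top(\tau)U(\tau,s)-A_1^\top(\tau+h)U(\tau+h,s)\quad\text{if }\tau<s,\\
\frac{\dd U(\tau,\tau)}{\dd\tau}&=-A_0^\top(\tau)U(\tau,\tau)-A_1^\top(\tau+h)U(\tau+h,\tau)\\
&\quad-U(\tau,\tau)A_0(\tau)-U(\tau,\tau+h)A_1(\tau+h)-W(\tau),\\
U(\tau,s)&=U^\top(s,\tau),\qquad U(\tau+T,s+T)=U(\tau,s).
\end{align*}
\end{definition}

Aleksandrova and Vel\'azquez \cite{AV}, working with $T\ge h$, proved that this matrix exists and is unique exactly when no two multipliers are reciprocal. They attribute an earlier proof of the existence part, by analytic continuation, to a 2025 work of Egorov. The criterion is used in their subsequent paper \cite{AV2}, and we know of no other proof of it in full. The argument of \cite{AV} starts from an operator Lyapunov equation on $\mathcal H$ and converts it, by the Cauchy formula, into an integral equation on $[0,h]^2$. A solution of that equation is extended to the plane, and Definition~\ref{def_U} is verified through a series of identities for the fundamental matrix. Uniqueness relies in addition on the functional of \cite{LZ} and the integral identities of \cite{GOM}.

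Our contribution is a proof of the criterion, Theorem~\ref{thm_main} below, which works with Definition~\ref{def_U} directly. The key observation is that, once symmetry and periodicity are set aside, the equations for $U$ form a well-posed terminal value problem with data on $[0,h]^2$. Uniqueness for this problem replaces the explicit computations. It identifies the period map, and it carries periodicity and symmetry from the square to the plane. Apart from basic analysis, the only result we quote is the Riesz--Schauder theorem.

Several ingredients are borrowed. The use of the Fredholm alternative on $[0,h]^2$ and the symmetrized product in the necessity proof come from \cite{AV}; see \cite{Khar} for such products in the time-invariant case. The adjoint system and its bilinear form are classical \cite{Halanay,HVL}, and the equality of multipliers in Lemma~\ref{lem_dual} is known \cite{MG}. Tensor products of monodromy operators of delay equations, and their spectra, were studied by Mallet-Paret and Nussbaum \cite{MPN}. Splitting an operator equation into commuting left and right factors is the idea behind \cite{LR}. What we need from these sources is proved here.

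Section~\ref{sec_ode} describes the argument in the absence of delay. Section~\ref{sec_adj} deals with the adjoint system, and Section~\ref{sec_red} reduces Definition~\ref{def_U} to a discrete Lyapunov equation. The criterion is proved in Section~\ref{sec_main}.

\medskip\noindent
\textbf{Notation.} We write $\top$ for transposition without conjugation, $|\cdot|$ for the Euclidean norm and the induced matrix norm, and $\sigma(\cdot)$ for the spectrum. For $t\in\R$, $t_+=\max\{t,0\}$ and $t_-=\min\{t,0\}$. The spaces
\[
\mathcal Y=\mathcal C([0,h],\C^n),\qquad \mathcal X=\mathcal C([0,h]^2,\C^{n\times n})
\]
carry the uniform norm $\|\cdot\|$. For vector functions $p,q$ and a matrix function $U$ we set $(p\otimes q)(\tau,s)=p(\tau)q^\top(s)$ and $U^\dagger(\tau,s)=U^\top(s,\tau)$.

\section{The delay-free case}\label{sec_ode}
This section serves only as a guide. If $A_1=0$, then $P(\tau)=U(\tau,\tau)$ solves the periodic Lyapunov equation $\dot P=-A_0^\top P-PA_0-W$, see \cite{BC}. This equation can be solved backward from any value $P(0)$. For $W=0$ it is satisfied by $yz^\top$ whenever $y$ and $z$ solve $\dot y=-A_0^\top y$. Since rank-one matrices span all matrices,
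\[
P(-T)=MP(0)M^\top+Q,
\]
where $M\colon y(0)\mapsto y(-T)$ is the transposed monodromy matrix and $Q$ does not depend on $P(0)$. Periodic solutions therefore correspond to solutions of $X-MXM^\top=Q$. The map $X\mapsto MXM^\top$ is the product of the commuting maps $X\mapsto MX$ and $X\mapsto XM^\top$, so its eigenvalues are products of two multipliers. We now carry out the same steps for system \eqref{sys}.

\section{The adjoint system and its monodromy operator}\label{sec_adj}
We use the Riesz--Schauder theorem in the following form.

\begin{lemma}[{\cite[Section VII.4]{DS}}]\label{lem_RS}
Let $R$ be a bounded linear operator on a complex Banach space such that some power of $R$ is compact, and let $\mu\ne0$. Then $\ker(R-\mu I)$ is finite-dimensional, and $\mu\in\sigma(R)$ if and only if this kernel is nontrivial.
\end{lemma}

The adjoint of \eqref{sys} is the system
\begin{equation}\label{adj}
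\dot y(\tau)=-A_0^\top(\tau)y(\tau)-A_1^\top(\tau+h)y(\tau+h),
\end{equation}
which is an ordinary delay system in reversed time. Thus each $p\in\mathcal Y$ has a unique continuous extension $y_p$ to $(-\infty,h]$ that satisfies \eqref{adj} for $\tau<0$. Define
\[
M\colon\mathcal Y\to\mathcal Y,\qquad (Mp)(\tau)=y_p(\tau-T).
\]

Fix an integer $k\ge1$ with $kT\ge h$. By periodicity, $M^kp=y_p(\cdot-kT)$ and $\mathcal U^k\ph=(x(kT),x(kT+\cdot))$. Gronwall's inequality bounds $|y_p|$ on $[-kT,0]$ by a multiple of $\|p\|$, and \eqref{adj} then gives the same kind of bound for $|\dot y_p|$. Hence $M$ is bounded, and there is a constant $c$ such that
\begin{equation}\label{lip}
|(M^kp)(\tau)-(M^kp)(\tau')|\le c\,\|p\|\,|\tau-\tau'|,\qquad \tau,\tau'\in[0,h].
\end{equation}
In the same way, $\max_{[0,kT]}|x|$ and $\|\dot x\|_{L^2(0,kT)}$ are bounded by a multiple of $\|\ph\|_{\mathcal H}$. By the Arzel\`a--Ascoli theorem $M^k$ and $\mathcal U^k$ are compact, so Lemma~\ref{lem_RS} applies to $M$ and to $\mathcal U$.

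\begin{lemma}\label{lem_dual}
The operators $M$ and $\mathcal U$ have the same nonzero spectrum.
\end{lemma}

\begin{proof}
For $p\in\mathcal Y$ and $\ph\in\mathcal H$ put
\[
[p,\ph]=p^\top(0)\ph_0+\int_0^h p^\top(\xi)A_1(\xi)\Phi(\xi-h)\,\dd\xi .
\]
Let $x$ be the solution with initial state $\ph$, and let $y(t)=y_p(t-T)$, which solves \eqref{adj} for $t<T$. The function
\[
t\mapsto y^\top(t)x(t)+\int_t^{t+h}y^\top(\xi)A_1(\xi)x(\xi-h)\,\dd\xi
\]
is absolutely continuous on $[0,T]$, and by \eqref{sys} and \eqref{adj} its derivative vanishes almost everywhere. Comparing its values at $0$ and $T$ gives
\begin{equation}\label{pair}
[Mp,\ph]=[p,\mathcal U\ph].
\end{equation}

The form may be degenerate, but
\begin{equation}\label{nondeg}
[\,\cdot\,,\ph]\equiv0\ \Longrightarrow\ \mathcal U^k\ph=0,
\qquad
[p,\,\cdot\,]\equiv0\ \Longrightarrow\ M^kp=0.
\end{equation}
Indeed, in the first case $A_1(\xi)\Phi(\xi-h)=0$ almost everywhere on $[0,h]$ and $\ph_0=0$, so $x(t)=0$ for $t\ge0$. In the second case $A_1^\top(\xi)p(\xi)=0$ on $[0,h]$ and $p(0)=0$, so $y_p(\tau)=0$ for $\tau\le0$.

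Let $0\ne\mu\in\sigma(\mathcal U)$, and let $\ph$ be a corresponding eigenvector. The functional $[\,\cdot\,,\ph]$ is nonzero by \eqref{nondeg}, and it vanishes on the range of $M-\mu I$ by \eqref{pair}. So $M-\mu I$ is not surjective, and $\mu\in\sigma(M)$. Conversely, if $0\ne\mu\in\sigma(M)$ has an eigenvector $p$, then $[p,\,\cdot\,]$ is nonzero and vanishes on the range of $\mathcal U-\mu I$, so $\mu\in\sigma(\mathcal U)$.
\end{proof}

\section{Reduction to a discrete Lyapunov equation}\label{sec_red}
For a complex matrix function $U$ write
\begin{align*}
(B_1U)(\tau,s)&=A_0^\top(\tau)U(\tau,s)+A_1^\top(\tau+h)U(\tau+h,s),\\
(B_2U)(\tau,s)&=U(\tau,s)A_0(s)+U(\tau,s+h)A_1(s+h),
\end{align*}
and consider the system
\begin{equation}\label{lyap}
\begin{aligned}
\partial_\tau U(\tau,s)&=-(B_1U)(\tau,s), &&\tau<s,\\
\partial_s U(\tau,s)&=-(B_2U)(\tau,s), &&s<\tau,\\
\tfrac{\dd}{\dd\tau}U(\tau,\tau)&=-(B_1U+B_2U)(\tau,\tau)-W(\tau).
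\end{aligned}
\end{equation}
By a \emph{periodic solution} we mean a continuous $U\colon\R^2\to\C^{n\times n}$ that satisfies \eqref{lyap} and $U(\tau+T,s+T)\equiv U(\tau,s)$.

Since $(B_1U)^\dagger=B_2(U^\dagger)$ and $W=W^\top$, the map $U\mapsto U^\dagger$ exchanges the first two equations and preserves the third. Moreover, $A_0$, $A_1$ and $W$ are real. Consequently:
\begin{itemize}
\item[(a)] if $U$ is a periodic solution, then so are $U^\dagger$ and $\overline U$;
\item[(b)] the delay Lyapunov matrices associated with $W$ are exactly the periodic solutions with $U=U^\dagger=\overline U$.
\end{itemize}

\subsection{The terminal value problem}

\begin{lemma}\label{lem_tvp}
Every $X\in\mathcal X$ has a unique continuous extension $U_X$ to $(-\infty,h]^2$ that satisfies \eqref{lyap} outside $[0,h]^2$. If $W=0$, then for each $N>0$ the restriction of $U_X$ to $[-N,h]^2$ depends linearly and continuously on $X$ in the uniform norm.
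\end{lemma}

\begin{proof}
Starting from $(\tau,s)$, increase the smaller coordinate until the point reaches the square $[0,h]^2$ or the diagonal. If the square has not been reached, continue along the diagonal to the origin. Integrating \eqref{lyap} along this path, and writing $m=\max\{\tau_-,s_-\}$, we obtain
\begin{equation}\label{volt}
\begin{aligned}
U(\tau,s)=X(\tau_+,s_+)&+\int_{\tau_-}^{m}(B_1U)(\xi,s)\,\dd\xi+\int_{s_-}^{m}(B_2U)(\tau,\xi)\,\dd\xi\\
&+\int_m^0\bigl[(B_1U+B_2U)(\xi,\xi)+W(\xi)\bigr]\dd\xi .
\end{aligned}
\end{equation}
Conversely, a continuous solution of \eqref{volt} equals $X$ on the square. Differentiating \eqref{volt} in $\tau$ for $\tau<s_-$, in $s$ for $s<\tau_-$, and along the diagonal for $\tau=s<0$, we recover the three equations \eqref{lyap}.

Write \eqref{volt} as $U=F+JU$, where $F(\tau,s)=X(\tau_+,s_+)+\int_m^0W(\xi)\,\dd\xi$. The linear operator $J$ acts on the continuous functions on $[-N,h]^2$. We equip them with the usual weighted (Bielecki) norm
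\[
\|U\|_\gamma=\max_{[-N,h]^2} e^{\gamma\min\{\tau,s\}}|U(\tau,s)|,
\qquad \gamma>2a,\quad a=\max|A_0|+\max|A_1|.
\]
Let $r=\min\{\tau,s\}$. If $r\ge0$, then $(JU)(\tau,s)=0$. If $r<0$, the intervals of integration in \eqref{volt} partition $[r,0]$, and the integrand at $\xi$ involves $U$ only at points whose coordinates are both at least $\xi$. Hence
\[
|(JU)(\tau,s)|\le 2a\,\|U\|_\gamma\int_r^0e^{-\gamma\xi}\,\dd\xi\le\frac{2a}{\gamma}\,e^{-\gamma r}\,\|U\|_\gamma .
\]
Thus $J$ is a contraction, and $(I-J)^{-1}F$ is the only continuous solution on $[-N,h]^2$. For $W=0$ it is a bounded linear function of $X$. By uniqueness, the solutions for different $N$ agree, and together they define $U_X$.
\end{proof}

\subsection{Derivation of the period map}
Define $\Pi\colon\mathcal X\to\mathcal X$ by
\[
(\Pi X)(\tau,s)=U_X(\tau-T,s-T).
\]
By Lemma~\ref{lem_tvp} and linearity, $\Pi X=\mathcal LX+Q$. Here $Q=\Pi0$, and the bounded linear operator $\mathcal L$ is the map $\Pi$ for $W=0$.

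Let $M_1X$ be the result of applying $M$ to each column of $X(\cdot,s)$, for every fixed $s$. Let $M_2X$ be the result of applying $M$ to each row of $X(\tau,\cdot)$, for every fixed $\tau$. As $M$ is bounded and every $X\in\mathcal X$ is uniformly continuous, $M_1$ and $M_2$ are bounded operators on $\mathcal X$. They satisfy $M_1(p\otimes q)=Mp\otimes q$ and $M_2(p\otimes q)=p\otimes Mq$.

\begin{lemma}\label{lem_factor}
We have $\mathcal L=M_1M_2=M_2M_1$.
\end{lemma}

\begin{proof}
Let $p,q\in\mathcal Y$. By \eqref{adj} and the product rule, $y_p\otimes y_q$ satisfies \eqref{lyap} with $W=0$ outside $[0,h]^2$. It is therefore the extension of $p\otimes q$ given by Lemma~\ref{lem_tvp}, and $\mathcal L(p\otimes q)=Mp\otimes Mq$. So the three bounded operators agree on all products $p\otimes q$. The span of these products contains all matrix polynomials in $(\tau,s)$ and is dense in $\mathcal X$.
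\end{proof}

\begin{lemma}\label{lem_bij}
Restriction to $[0,h]^2$ is a bijection from the periodic solutions of \eqref{lyap} onto the solutions $X\in\mathcal X$ of the discrete Lyapunov equation
\begin{equation}\label{stein}
X-\mathcal LX=Q.
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be a periodic solution with restriction $X$. By Lemma~\ref{lem_tvp}, $U=U_X$ on $(-\infty,h]^2$. Periodicity then shows that $\Pi X=X$, which is \eqref{stein}, and that $X$ determines $U$ on all of $\R^2$.

Conversely, let $\Pi X=X$. Since $A_0$, $A_1$ and $W$ are periodic, $U_X(\tau-T,s-T)$ is also an extension of $X$ as in Lemma~\ref{lem_tvp}, so it equals $U_X(\tau,s)$ on $(-\infty,h]^2$. For $(\tau,s)\in\R^2$ we may therefore set $U(\tau,s)=U_X(\tau-jT,s-jT)$, with any sufficiently large integer $j$. For large $j$ this shift moves any given bounded set into $(-\infty,0)^2$, where \eqref{lyap} holds. Hence $U$ is a periodic solution with restriction $X$.
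\end{proof}

\section{Existence and uniqueness of the delay Lyapunov matrix}\label{sec_main}

\begin{definition}[\cite{AV}]
The \emph{Lyapunov condition} for system \eqref{sys} requires that $\mu_1\mu_2\ne1$ for all $\mu_1,\mu_2\in\sigma(\mathcal U)$, equal or not.
\end{definition}

\begin{theorem}\label{thm_main}
Let $T>0$ and $h\ge0$, and let $W=W^\top$ be any real continuous $T$-periodic matrix. System \eqref{sys} has exactly one delay Lyapunov matrix associated with $W$ if and only if it satisfies the Lyapunov condition.
\end{theorem}

\subsection{Proof of sufficiency}
Assume the Lyapunov condition. By Lemma~\ref{lem_factor},
\[
\mathcal L^kX=M_1^k(M_2^kX)=M_2^k(M_1^kX).
\]
In view of \eqref{lip}, the first expression is Lipschitz in $\tau$ and the second in $s$, with constants at most a fixed multiple of $\|X\|$. Hence $\mathcal L^k$ is compact by the Arzel\`a--Ascoli theorem.

Suppose that $I-\mathcal L$ is not invertible. By Lemma~\ref{lem_RS}, its kernel is nontrivial and finite-dimensional. The operator $M_1$ commutes with $\mathcal L$, so it preserves this kernel and has an eigenvector $X$ in it, say $M_1X=\mu X$. Then
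\[
X=M_2M_1X=\mu M_2X,
\]
so $\mu\ne0$ and $M_2X=\mu^{-1}X$. Choose a point with $X(\tau_0,s_0)\ne0$. A nonzero column of $X(\cdot,s_0)$ is an eigenvector of $M$ for $\mu$, and a nonzero row of $X(\tau_0,\cdot)$ is an eigenvector of $M$ for $\mu^{-1}$. By Lemma~\ref{lem_dual}, both numbers lie in $\sigma(\mathcal U)$, a contradiction.

Thus \eqref{stein} has exactly one solution, and by Lemma~\ref{lem_bij} there is exactly one periodic solution $U$. By (a), $U=U^\dagger=\overline U$. By (b), $U$ is the unique delay Lyapunov matrix associated with $W$. \qed

\subsection{Proof of necessity}
Suppose that $\mu_1\mu_2=1$ for some $\mu_1,\mu_2\in\sigma(\mathcal U)$. By Lemmas~\ref{lem_RS} and~\ref{lem_dual}, there are nonzero $p,q\in\mathcal Y$ with $Mp=\mu_1p$ and $Mq=\mu_2q$. Put
\[
X=p\otimes q+q\otimes p .
\]
Then $X^\dagger=X$, and $\mathcal LX=X$ by Lemma~\ref{lem_factor}. To see that $X\ne0$, choose $i$ and $\tau_0$ with $p_i(\tau_0)\ne0$. If $X$ were zero, the entry $X_{ii}(\tau_0,\tau_0)=2p_i(\tau_0)q_i(\tau_0)$ would give $q_i(\tau_0)=0$. The $i$th row of $X(\tau_0,\cdot)$ would then be $p_i(\tau_0)q^\top$, which is not zero.

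By Lemma~\ref{lem_bij}, $X$ is the restriction of a periodic solution $V$ of \eqref{lyap} with $W=0$. By (a), $V^\dagger$ is such a solution with the same restriction, so $V^\dagger=V$. Hence the real and imaginary parts of $V$ are delay Lyapunov matrices associated with the zero matrix, and at least one of them is nonzero. Adding its real multiples to a delay Lyapunov matrix associated with the given $W$ produces further ones. So there are either no such matrices or infinitely many. \qed

\begin{remark}
The case $T<h$ of Theorem~\ref{thm_main} does not follow by passing to a multiple of the period, because this can destroy the Lyapunov condition. For example, take $h=2$, $A_1=0$, and a constant real $3\times3$ matrix $A_0$ with eigenvalues $\ln2$ and $-\ln2\pm\mathrm{i}\pi$. The multipliers are $2$ and $-1/2$ for $T=1$, but $4$ and $1/4$ for $T=2$.
\end{remark}

\section{Conclusion}
The delay Lyapunov matrices of system \eqref{sys} correspond to the real symmetric fixed points of an affine period map on $\mathcal X$. The linear part of this map is the product of two commuting copies of the adjoint monodromy operator, exactly as for systems without delay. This yields the criterion of Aleksandrova and Vel\'azquez for each individual $W$ and for all values of the period and the delay.

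\end{document}
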